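# A SHORT PROOF OF STABILIZATION OF THE WAVE EQUATION ON TORI WITH POLYHEDRAL DAMPINGS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Rouveyrol proved that a polyhedral damping on a flat torus uniformly stabilizes the wave equation when every geodesic is damped in every normal direction. We give a short proof of this theorem, based on Plancherel's identity and the pigeonhole principle, with no pseudodifferential calculus or defect measures. The proof only needs a dense set of damped normal directions, and this weaker condition is also necessary. In dimension three, this confirms a conjecture of Rouveyrol.

## Contents

1. Notation and main result
2. Frequency localization
3. Non-concentration estimate
4. Proof of Theorem 2
5. Proof of Theorem 3

## 1. NOTATION AND MAIN RESULT

Let $\Gamma$ be a lattice of $\mathbb R^d$, $d\ge2$, and let $a,m$ be bounded non-negative functions on $\mathbb T^d=\mathbb R^d/\Gamma$. We study the equation

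$$(\partial_t^2-\Delta+a(x)\partial_t+m(x))u=0,\qquad (u,\partial_tu)|_{t=0}\in H^1\times L^2, \tag{1.1}$$

whose energy is

$$E_m(u)(t)=\frac12\int_{\mathbb T^d}\big(|\nabla u|^2+|\partial_tu|^2+m|u|^2\big)\,dx .$$

*Uniform stabilization* means that $E_m(u)(t)\le Ce^{-\kappa t}E_m(u)(0)$ for all solutions and all $t\geq0$, with fixed $C,\kappa>0$.

For continuous $a$, this property is equivalent to the geometric control condition: every geodesic meets $\{a>0\}$ [RT75, BLR92, BG97]. For discontinuous $a$, geodesics that run along the boundary of the damped region need a finer analysis. Burq and Gérard [BG20] settled the case of polygons on $\mathbb T^2$: such a geodesic must follow the damped region for some time on its left and for some time on its right. Rouveyrol [Rou24] extended the sufficiency part to polyhedra in higher dimensions.

We identify functions on $\mathbb T^d$ with periodic functions, and geodesics with lines $\gamma(t)=x+t\theta$, $|\theta|=1$. Throughout the paper,

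$$a=\mathbb 1_\Omega,\qquad \Omega=\bigcup_{j=1}^N(P_j+\Gamma),$$

where the $P_j$ are compact convex polyhedra with non-empty interiors. Thus $\Omega=\operatorname{supp}(a)$. Every damping considered in [Rou24] has this form, up to a null set.

**Definition 1.1** ([Rou24]). — *Let $\Xi$ be a unit vector orthogonal to a geodesic $\gamma$. Then $\gamma$ is damped in the normal direction $\Xi$ if, for some interval $I$ of positive length and some $s_0>0$,*

$$\gamma(t)+s\Xi\in\operatorname{Int}(\Omega)\qquad\text{for all } t\in I,\ 0<s\le s_0 .$$

A geodesic that enters $\operatorname{Int}(\Omega)$ is damped in all normal directions. The main result of [Rou24] therefore reads as follows.

**Theorem 1** ([Rou24], Theorem 4). — *If every geodesic is damped in every normal direction, then uniform stabilization holds.*

The original proof constructs a second microlocal calculus, studies a flow on a sphere at infinity, and reduces closed geodesics to a model by successive changes of coordinates. A third microlocalization is then used to treat one example with finitely many undamped directions [Rou24, Theorem 5]. We prove the following statement, which contains Theorem 1 and covers that example.

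**Theorem 2.** — *If every geodesic is damped in a dense subset of its sphere of normal directions, then uniform stabilization holds.*

The converse takes only a few more lines.

**Theorem 3.** — *If uniform stabilization holds, then every geodesic is damped in all normal directions outside finitely many great subspheres of codimension one of its normal sphere.*

On $\mathbb T^3$, stabilization is thus equivalent to each geodesic having only finitely many undamped normal directions. This was conjectured at the end of [Rou24].

The proof goes through an almost everywhere form of geometric control:

$$\exists\, T,c>0\ \text{ such that }\ \forall\theta\in\mathbb S^{d-1},\qquad \frac1{2T}\int_{-T}^Ta(x+t\theta)\,dt\ge c\quad\text{for a.e. }x. \tag{AGCC}$$

It plays the role of the generalized geometric control condition of [BG20]. There are three steps.

- Under (AGCC), waves of frequency $1/h$ are observed from an $O(h^{1/2})$-neighborhood of $\Omega$ (Section 2).
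- They have little mass that close to a face of $\Omega$, because a line meets a sphere at most twice (Section 3).
- The hypothesis of Theorem 2 implies (AGCC), because a line crosses a hyperplane at most once (Section 4).

Section 5 contains the converse and the example. The only result quoted in the proof of Theorem 2 is the standard resolvent criterion, Proposition 2.1, from which [BG20] and [Rou24] also start.

The first step adapts the method of Green, Jaye and Mitkovski [GJM22]. They cut an annular spectrum into almost flat pieces and obtain observation from a fixed neighborhood of a set satisfying geometric control; see also [GK26]. We use the same idea at scale $h^{1/2}$. Non-concentration at this scale is a key ingredient of [BG20] and [Rou24], following [BZ15]. There it is derived from an ordinary differential equation, for rational hyperplanes. Our argument is different and applies to any face. It is in the tradition of Cooke [Coo71] and Zygmund [Zyg74], who used the convexity of the circle to limit coincidences between frequencies. Recently, Jaye and Sethi [JS26] used Fourier methods to prove that the condition of Burq and Gérard suffices for dampings in $H^{1/2}\cap L^\infty(\mathbb T^2)$, a class that contains no non-constant characteristic function.

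We write $\|\cdot\|$ for the norm of $L^2(\mathbb T^d)$. For $A\subset\mathbb R^d$, we denote by $A_r$ its closed $r$-neighborhood, and by $\|\cdot\|_{L^2(A)}$ the $L^2$ norm over the image of $A$ in $\mathbb T^d$.

## 2. FREQUENCY LOCALIZATION

In this section we reduce the problem to trigonometric polynomials, and observe them from a small neighborhood of $\Omega$. The following criterion is valid for any bounded damping on any compact manifold.

**Proposition 2.1** ([BG20], Proposition A.5). — *Let $0\le a\in L^\infty$ with $\int a>0$. Uniform stabilization holds if and only if there are $C,h_0>0$ such that*

$$\|u\|\le C\Big(\|a^{1/2}u\|+h^{-1}\|(h^2\Delta+1)u\|\Big)\qquad\text{for all } u\in H^2,\ 0<h<h_0. \tag{Obs}$$

Let $\Gamma^*=\{k: k\cdot\Gamma\subset2\pi\mathbb Z\}$. We denote by $V_{h,\delta}$ the space of sums $u=\sum u_ke^{ik\cdot x}$ whose frequencies $k\in\Gamma^*$ satisfy

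$$\big||k|^2-h^{-2}\big|\le\delta h^{-1}. \tag{2.1}$$

This space shrinks when $\delta$ decreases. To obtain (Obs), it is enough to find $C,\delta,h_0>0$ such that

$$\|u\|\le C\|au\|\qquad\text{for all } u\in V_{h,\delta},\ 0<h<h_0. \tag{2.2}$$

Indeed, write $u\in H^2$ as $u'+u''$, with $u'\in V_{h,\delta}$ and $u''\perp V_{h,\delta}$. Then $\|u''\|\le(\delta h)^{-1}\|(h^2\Delta+1)u\|$, and (2.2) applied to $u'$ gives $\|u\|\le C\|au\|+(C+1)\|u''\|$.

**Proposition 2.2.** — *Assume (AGCC). There exist $\rho,\delta>0$ such that*

$$\|u\|^2_{L^2(\Omega_{\rho h^{1/2}})}\ge\frac c8\|u\|^2\qquad\text{for all } u\in V_{h,\delta},\ 0<h\le1 .$$

*Proof.* Fix $0<\epsilon\le\frac12$ with $6\epsilon^2T\le\sqrt c$, and set $\delta=\epsilon^2$.

Consider first a non-zero $w\in V_{h,\delta}$ whose set of frequencies has diameter at most $\epsilon h^{-1/2}$. Pick one of these frequencies, $k_0$, and let $\theta=k_0/|k_0|$. Every frequency $k$ of $w$ satisfies

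$$|2k_0\cdot(k-k_0)|=\big||k|^2-|k_0|^2-|k-k_0|^2\big|\le3\epsilon^2h^{-1}.$$

Since $2|k_0|\ge h^{-1}$, we get $|\theta\cdot k-|k_0||\le3\epsilon^2$. By Parseval's identity, for $|t|\le T$,

$$\|w(\cdot-t\theta)-e^{-it|k_0|}w\|\le3\epsilon^2T\|w\|\le\tfrac12\sqrt c\,\|w\| .$$

Together with (AGCC), this gives

$$c\|w\|^2\le\frac1{2T}\int_{-T}^T\|a\,w(\cdot-t\theta)\|^2dt\le\Big(\|aw\|+\tfrac12\sqrt c\,\|w\|\Big)^2,$$

and hence

$$\|aw\|^2\ge\frac c4\|w\|^2. \tag{2.3}$$

Now take any $u\in V_{h,\delta}$. Fix a Schwartz function $\phi$ with $\|\phi\|_{L^2(\mathbb R^d)}=1$, whose unitary Fourier transform $\hat\phi$ is supported in $B(0,\epsilon/2)$. For $\xi\in\mathbb R^d$, set

$$w_\xi(x)=(2\pi)^{-d/2}\int_{\mathbb R^d}e^{-i\xi\cdot y}\phi(y)\,u(x+h^{1/2}y)\,dy=\sum_k\hat\phi(\xi-h^{1/2}k)\,u_ke^{ik\cdot x}.$$

The second expression shows that each $w_\xi$ satisfies (2.3). The first one and Plancherel's identity give, for every $x$,

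$$\int_{\mathbb R^d}|w_\xi(x)|^2d\xi=\int_{\mathbb R^d}|\phi(y)|^2|u(x+h^{1/2}y)|^2dy .$$

Integrating (2.3) in $\xi$, we obtain

$$\frac c4\|u\|^2\le\int_{\mathbb R^d}|\phi(y)|^2\,\|u\|^2_{L^2(\Omega+h^{1/2}y)}\,dy\le\|u\|^2_{L^2(\Omega_{\rho h^{1/2}})}+\|u\|^2\int_{|y|>\rho}|\phi|^2 .$$

It remains to choose $\rho$ so that the last integral is at most $c/8$. □

## 3. NON-CONCENTRATION ESTIMATE

We now show that the layer added to $\Omega$ in Proposition 2.2 carries little mass. The idea is to find an exponential $e^{iv\cdot x}$ which is almost constant near a given face, but whose powers move the spectrum of $u$ to almost disjoint sets.

**Proposition 3.1.** — *Let $F$ be a compact subset of a hyperplane of $\mathbb R^d$, let $\rho>0$, and let $K\geq1$ be an integer. There exist $\delta,h_0>0$ such that*

$$\|u\|^2_{L^2(F_{\rho h^{1/2}})}\le\frac8K\|u\|^2\qquad\text{for all } u\in V_{h,\delta},\ 0<h<h_0 .$$

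*Proof.* Let $\nu$ be a unit normal to the hyperplane. Fix $x_0\in F$, and $D$ such that $F_1\subset B(x_0,D)$. Cover the compact space $\mathbb R^d/\Gamma^*$ by $Q$ sets of diameter at most $1/(2KD)$, and put

$$\sigma=\frac1{2K\rho Q},\qquad\delta=\frac{\sigma^2}8 .$$

Two of the $Q+1$ points $j\sigma h^{-1/2}\nu$, $0\le j\le Q$, fall in the same set modulo $\Gamma^*$. Hence there are $q\in\{1,\dots,Q\}$ and $v\in\Gamma^*$ with

$$|v-q\sigma h^{-1/2}\nu|\le\frac1{2KD}.$$

For $h$ small enough, we have $|v|>\frac12\sigma h^{-1/2}$ and $\rho h^{1/2}\le1$. Therefore

$$|v|^2>2\delta h^{-1},\qquad\text{and}\qquad|v\cdot(x-x_0)|\le Q\sigma\rho+\frac1{2K}=\frac1K\quad\text{on }F_{\rho h^{1/2}}. \tag{3.1}$$

We claim that any progression $k+\mathbb Zv$ contains at most two points satisfying (2.1). Indeed, $p(j)=|k+jv|^2-h^{-2}$ is a quadratic polynomial with leading coefficient $|v|^2$. For integers $j_1<j_2<j_3$, the value $p(j_2)$ lies below the chord joining $(j_1,p(j_1))$ to $(j_3,p(j_3))$ by

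$$(j_2-j_1)(j_3-j_2)|v|^2>2\delta h^{-1}.$$

So the three values cannot all belong to $[-\delta h^{-1},\delta h^{-1}]$.

Consider the periodic function

$$g(x)=\frac1K\sum_{j=0}^{K-1}e^{ijv\cdot(x-x_0)} .$$

The $k$-th Fourier coefficient of $gu$ is $K^{-1}\sum_je^{-ijv\cdot x_0}u_{k-jv}$. By the claim, this sum has at most two non-zero terms. The Cauchy–Schwarz inequality and Parseval's identity yield

$$\|gu\|^2\le\frac2{K^2}\sum_{j=0}^{K-1}\|u\|^2=\frac2K\|u\|^2 .$$

On the other hand, (3.1) gives $\operatorname{Re}g\ge\cos1>\frac12$ on $F_{\rho h^{1/2}}$. The result follows. □

## 4. PROOF OF THEOREM 2

We first describe the damping near a line. We then derive (AGCC) and conclude.

### 4.1. The damping near a line

Call *wall* any $\Gamma$-translate of a hyperplane spanned by a facet of some $P_j$. There are countably many walls, and they have finitely many directions. A line $\gamma(t)=x+t\theta$ is therefore contained in only finitely many walls.

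The connected components of the complement of these finitely many walls are the *chambers* of $\gamma$. If no wall contains $\gamma$, the only chamber is $\mathbb R^d$. Each chamber is open and convex, and is invariant under translations along $\gamma$ and under dilations centered on $\gamma$.

Call a time $t$ *regular* if every wall through $\gamma(t)$ contains $\gamma$. All but countably many times are regular. Let $t$ be regular and let $U$ be a chamber. Only finitely many translates of the $P_j$ meet $B(\gamma(t),1)$, and the hyperplane of each of their facets either contains $\gamma$ or misses $\gamma(t)$. For small $r$, the convex set $U\cap B(\gamma(t),r)$ meets none of these hyperplanes, so $a$ is constant on it. We denote this constant by $a_U(t)\in\{0,1\}$.

By dominated convergence, for all $\tau\in\mathbb R$ and $L>0$,

$$\int_{-L}^La(y+t\theta)\,dt\longrightarrow\int_{\tau-L}^{\tau+L}a_U(t)\,dt\qquad\text{as } y\to\gamma(\tau),\ y\in U. \tag{4.1}$$

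The normal directions $\Xi$ with $\gamma(0)+\Xi\in U$ form a non-empty open subset of the normal sphere. If one of them is damped on an interval $I$, then $a_U=1$ at all regular times of $I$. The hypothesis of Theorem 2 thus implies that

$$\int_{\mathbb R}a_U(t)\,dt>0\qquad\text{for every line and each of its chambers }U. \tag{4.2}$$

### 4.2. Almost everywhere geometric control

**Lemma 4.1.** — *Let $\gamma_n(t)=x_n+t\theta_n$ be lines such that no $x_n$ lies on a wall and $\int_{-n}^na(\gamma_n(t))\,dt\to0$. Then there are a line $\gamma$, a chamber $U$ of $\gamma$ and $t_*\in\mathbb R$ such that $a_U=0$ a.e. on $(t_*,+\infty)$. If the $\gamma_n$ all have the same direction, one can take $t_*=-\infty$.*

*Proof.* After translating by elements of $\Gamma$ and extracting a subsequence, we have $x_n\to x$ and $\theta_n\to\theta$. Let $\gamma(t)=x+t\theta$.

For each wall $\{\ell=0\}$ containing $\gamma$, with $\ell$ affine, write $\ell(\gamma_n(t))=\alpha_n+\beta_nt$. Here $\alpha_n\neq0$. After a further extraction, $(\alpha_n,\beta_n)/|(\alpha_n,\beta_n)|$ converges to some $(\alpha,\beta)\ne0$. Each of these finitely many functions $\alpha+\beta t$ has a constant non-zero sign on a common half-line $(t_*,+\infty)$. If $\theta_n=\theta$ for all $n$, then $\beta_n=0$ and we can take $t_*=-\infty$.

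These signs determine one chamber $U$ such that, for each $t>t_*$, the point $\gamma_n(t)$ belongs to $U$ for large $n$. Since $\gamma_n(t)\to\gamma(t)$, we get $a(\gamma_n(t))\to a_U(t)$ for every regular $t>t_*$. Fatou's lemma gives $\int_{t_*}^{+\infty}a_U=0$. □

**Proposition 4.2.** — *Condition (4.2) implies (AGCC).*

*Proof.* Suppose that (AGCC) fails. Since the walls form a null set, there are directions $\theta_n$ and points $x_n$ on no wall with $\int_{-n}^na(x_n+t\theta_n)\,dt<1/n$. Lemma 4.1 provides a line $\gamma$, of direction $\theta$, and a chamber $U$ with $a_U=0$ a.e. on $(t_*,+\infty)$.

By (4.1) with $\tau=t_*+n$ and $L=n$, we can pick $y_n\in U$, on no wall, such that $\int_{-n}^na(y_n+t\theta)\,dt<1/n$. These new lines all have the same direction. A second application of Lemma 4.1 therefore gives a line with a chamber $U'$ such that $a_{U'}=0$ a.e. on $\mathbb R$. This contradicts (4.2). □

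### 4.3. Conclusion

Under the hypothesis of Theorem 2, (AGCC) holds by Proposition 4.2. In particular $\int a>0$. Let $\rho$ be given by Proposition 2.2. Let $F^1,\dots,F^J$ be the facets of $P_1,\dots,P_N$, and choose an integer $K\ge128J/c$.

Modulo $\Gamma$, every point of $\Omega_r\setminus\Omega$ lies within distance $r$ of some $F^i$. Take $\delta$ and $h_0$ small enough for Proposition 2.2, and for Proposition 3.1 applied to each $F^i$. For $0<h<h_0$ and $u\in V_{h,\delta}$, we obtain

$$\frac c8\|u\|^2\le\|au\|^2+\sum_{i=1}^J\|u\|^2_{L^2(F^i_{\rho h^{1/2}})}\le\|au\|^2+\frac c{16}\|u\|^2 .$$

This is (2.2). Theorem 2, and with it Theorem 1, follows from Proposition 2.1. □

## 5. PROOF OF THEOREM 3

This section is not needed for Theorems 1 and 2. We first check that (AGCC) is necessary. The argument is classical geometric optics, and is a flat counterpart of the necessity result of [BG20].

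Uniform stabilization is equivalent to observability of the undamped equation [BG20, Section 1]: there are $C,T>0$ such that all finite energy solutions of $(\partial_t^2-\Delta+m)u=0$ satisfy

$$E_m(u)(0)\le C\int_{-T}^T\int_{\mathbb T^d}a|\partial_tu|^2\,dx\,dt. \tag{5.1}$$

Fix $\theta\in\mathbb S^{d-1}$, and a smooth function $f$ supported in a ball that injects into $\mathbb T^d$. Let $w_h$ be the periodization of

$$hf(x-t\theta)\,e^{i(\theta\cdot x-t)/h}.$$

Then $(\partial_t^2-\Delta+m)w_h=O(h)$ in $L^2$, uniformly in $t$. By the energy inequality, the exact solution with the same data at $t=0$ differs from $w_h$ by $O(h)$ in energy norm on $[-T,T]$. Applying (5.1) to this solution and letting $h\to0$, we find

$$\int|f(x)|^2dx\le C\int|f(x)|^2\int_{-T}^Ta(x+t\theta)\,dt\,dx .$$

As $f$ is arbitrary, (AGCC) holds with $c=1/(2CT)$.

Now let $U$ be a chamber of a line $\gamma$. By (AGCC) and (4.1), $a_U(t)=1$ for some regular $t$. The open set $U\cap B(\gamma(t),r)$ is then contained in $\Omega$ for some $r>0$. Hence $\gamma$ is damped in every normal direction $\Xi$ with $\gamma(0)+\Xi\in U$. An undamped normal direction must therefore be parallel to one of the finitely many walls containing $\gamma$. This proves Theorem 3. □

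We end with three remarks.

- In [Rou24, Theorem 5], the torus is $[-1,1]^2_x\times[-1,1]_y$. The damped region consists of $\{\max(|x_1|,|x_2|)\ge\frac12\}$ and of four blocks, each the product of one open quadrant in $x$ with an interval in $y$. A geodesic that avoids the interior of the first set is parallel to the $y$ axis. If $\Xi_1\Xi_2\neq0$, a small displacement in the direction $\Xi$ puts it in a fixed open quadrant, so it crosses the corresponding block. At most four normal directions are undamped, and Theorem 2 applies.
- Closed and non-closed geodesics are treated together, and no face is required to be rational. The rationality restriction was the obstacle identified in the final remarks of [Rou24].
- The flatness of the faces is used in Sections 3 and 4. We make no claim about the conjecture of [BG20] for general $L^\infty$ dampings.
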